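\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lema}{Lemma}
\newtheorem{rema}{Remark}

\newcommand{\fpn}{\frac{\pi}{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\bigskip\begin{center}#1\end{center}\nopagebreak}

\begin{document}

\begin{center}
{\LARGE Really perverse relative equilibria:\\[1mm]
a short proof of the threshold $n=237$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent ABSTRACT. By a theorem of Bang, Chenciner and Sim\'o, a central mass,
a regular $n$-gon and a regular $2n$-gon with alternating masses can form a
really perverse relative equilibrium if and only if $n\ge237$. We give a short,
self-contained proof. The determinant of the problem is written as a sum of
three terms of known signs, and both halves of the theorem are read from this
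formula.

\heading{THE PROBLEM AND MOTIVATIONS}

Does a motion of $N$ bodies under Newtonian attraction determine their masses,
once the total mass and the center of mass are known? Chenciner \cite{C} raised
this question and named the exceptions.

\begin{defi}
A solution of the planar $N$-body problem is {\rm really perverse} if it
satisfies Newton's equations for two different systems of masses which share
their sum and their center of mass. Such systems are called {\rm admissible}.
\end{defi}

The question comes from choreographies: one with unequal masses would be really
perverse \cite{C2}. There is no planar example with $N\le4$, and the first one
to be found had $1369$ bodies \cite{C}. In space, Shibayama \cite{Sh} has
recently obtained examples with $27\le N\le55$, using interval arithmetic.

Our subject is Theorem 1 of Bang, Chenciner and Sim\'o \cite{BCS}, which goes
back to Bang's thesis \cite{B} and determines exactly when a certain polygonal
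family contains a really perverse solution. The proof in \cite{BCS} eliminates
one mass by means of an auxiliary function. It rests on seven groups of
relations, drawn from an integral representation of the potential \cite{BE} and
from an asymptotic series. Two steps are referred to \cite{B}: a long study of
signs, which gives the non-existence, and a computation needed for the
positivity of the masses.

We keep the linear system of \cite{BCS} and the plan of finding a zero of its
determinant by continuity. What changes is that the two halves of the $2n$-gon
are replaced by their sum and their difference, in the unknowns {\em and} in
the equations. The long study of signs then becomes the remark that three
negative numbers have a negative sum, and the positive masses are explicit.
No integral representation, asymptotic series or monotonicity of the forces is
needed.

\heading{STATEMENT OF RESULTS}

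The configurations below consist of a central body and of concentric regular
$n$-gons, $n\ge2$. As in \cite{BCS}, every system of masses under consideration
is constant on each $n$-gon. We prove that a really perverse relative
equilibrium formed by a central mass and
\begin{itemize}
\item[1)] a regular $n$-gon and a regular $2n$-gon with alternating masses
exists, with positive masses, when $n\ge237$, and does not exist when $n\le236$
(Theorem \ref{t1});
\item[2)] two regular $n$-gons shifted by $\pi/n$ exists, with positive masses,
when $n\ge237$ (Proposition \ref{p1}).
\end{itemize}
The first item is the theorem in question. The second is a complement, not used
in the first. It gives the smallest examples of \cite{BCS}, where the positivity
of the masses was checked numerically. Our only numerical input is the
comparison of the three constants in (\ref{num}).

\heading{THE EQUATIONS}

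We recall the setting of \cite{BCS}. A mass $m_0$ lies at the origin of
$\mathbb C$. The $j$-th polygon has vertices $\rho_je^{i(\theta_j+2\pi l/n)}$,
with $\theta_j\in\{0,\fpn\}$, each carrying the mass $m_j$. We put $\mu_j=nm_j$
and $M=m_0+\sum\mu_j$. By symmetry, whatever the masses, the center of mass is
the origin, the central body feels no force, and the other forces are radial.

Choose units in which the angular velocity and the gravitational constant equal
$1$. For $\varphi_l=\theta+2\pi l/n$, set
\begin{equation}\label{k}
k(x,\theta)=-1+\frac1n\sum_{l=0}^{n-1}
\frac{1-x\cos\varphi_l}{|1-xe^{i\varphi_l}|^3},
\end{equation}
the term $l=0$ being left out when $(x,\theta)=(1,0)$. This function is even in
$\theta$. The radial balance at a vertex of the $j$-th polygon, multiplied by
$\rho_j^2$, is
$m_0+\sum_s\mu_s\bigl(1+k(\rho_s/\rho_j,\theta_s-\theta_j)\bigr)=\rho_j^3$.
So the configuration is a relative equilibrium exactly when, for every $j$,
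\begin{equation}\label{eq}
\sum_s k(\rho_s/\rho_j,\theta_s-\theta_j)\,\mu_s=\rho_j^3-M .
\end{equation}
It is really perverse when two systems of masses solve (\ref{eq}) with the same
$M$. The diagonal coefficient of (\ref{eq}) is
$$\delta_n=k(1,0)=-1+\frac1{4n}\sum_{l=1}^{n-1}\frac1{\sin(\pi l/n)} .$$
We abbreviate
$$\delta=\delta_n,\qquad D=\delta_{2n},\qquad \eps=D-\delta .$$
A regular $2n$-gon is the union of two shifted $n$-gons, so
$2D=k(1,0)+k(1,\fpn)$. Therefore
\begin{equation}\label{k1}
k(1,0)=D-\eps,\qquad k(1,\tfrac\pi n)=D+\eps .
\end{equation}

\heading{THE SIGN OF $\delta_n$}

The change of sign below is due to Moeckel and Sim\'o \cite{MS}, and the
approximation (\ref{approx}) goes back to Watson \cite{W} (see \cite{BM} for
finer estimates). We include an elementary proof.

\begin{lema}\label{l1}
One has $\delta_n<0$ for $2\le n\le472$ and $\delta_n>0$ for $n\ge473$.
Moreover $\delta_{2n}>\delta_n$ for all $n\ge2$.
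\end{lema}

\noindent{\bf Proof.} Let $L_0=0$ and, for $p\ge1$,
$$L_p=1+\frac12+\dots+\frac1{p-1}+\frac1{2p}=\log p+\gamma-\eta_p,$$
where $\gamma$ is Euler's constant, so that $\eta_p\to0$. The difference
$\eta_p-\eta_{p+1}$ is the error of the trapezoidal rule for
$\int_p^{p+1}dt/t$, hence lies between $0$ and $1/(6p^3)$. Thus $\eta_p$
decreases to $0$, and $\eta_n<1/(6n^2)$ for $n\ge2$.

Sum the partial fraction expansion
$\pi/\sin\pi t=\sum_{j\ge0}(-1)^j\bigl(\frac1{j+t}+\frac1{j+1-t}\bigr)$
over $t=\frac1n,\dots,\frac{n-1}n$. This gives
$$2\pi(\delta_n+1)=\sum_{j\ge0}(-1)^j\sum_{jn<p<(j+1)n}\frac1p
=\sum_{j\ge0}(-1)^j\bigl(L_{(j+1)n}-L_{jn}\bigr),$$
since the added terms $1/(2jn)$ cancel in pairs. By Wallis' product,
$\sum_{j\ge1}(-1)^j\log(1+\frac1j)=-\log\frac\pi2$. Hence, with
$\lambda=2\pi-\gamma+\log\frac\pi2$,
\begin{equation}\label{approx}
2\pi\delta_n=\log n-\lambda-R_n,\qquad
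0<R_n=2(\eta_n-\eta_{2n}+\eta_{3n}-\cdots)<\frac1{3n^2}.
\end{equation}
The signs of $\delta_n$ now follow from
\begin{equation}\label{num}
\log472=6.1569\ldots,\qquad \lambda=6.1575\ldots,\qquad \log473=6.1590\ldots,
\end{equation}
and $2\pi(\delta_{2n}-\delta_n)>\log2-R_{2n}>0$. \qed

\medskip

In short, $\eps>0$ and $\delta\ne0$ for all $n$; both $\delta$ and $D$ are
negative if $n\le236$; and $D$ is positive if $n\ge237$.

\heading{STUDY OF THE CASE OF AN $n$-GON AND A $2n$-GON}

Take a regular $2n$-gon of radius $1$ with masses alternately $m_2$ and $m_3$,
and a regular $n$-gon of radius $\rho$ with masses $m_1$ and the same axes of
symmetry. The $n$-gon is then homothetic to one half of the $2n$-gon, and we
call $m_2$ the masses of that half. Thus $\theta_1=\theta_2=0$,
$\theta_3=\fpn$ and $\rho\ne1$. We allow $\rho$ on either side of $1$ and
assume no inequality between $m_2$ and $m_3$, so the two cases distinguished in
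\cite{BCS} are both included.

\begin{theo}[\cite{BCS}, Theorem 1; \cite{B}]\label{t1}
If $n\ge237$, there is a radius $\rho$ for which these two polygons and a
central mass $m_0$ form a really perverse relative equilibrium, with all the
masses positive. If $n\le236$, no relative equilibrium of this type is really
perverse.
\end{theo}

For $x\ne1$, introduce
$$P(x)=\tfrac12\bigl(k(x,0)+k(x,\tfrac\pi n)\bigr),\qquad
Q(x)=\tfrac12\bigl(k(x,0)-k(x,\tfrac\pi n)\bigr).$$
We need the signs of these functions, which are among the relations listed in
\cite{BCS}. We obtain them from the classical expansion behind the Laplace
coefficients, applied to polygons in \cite{MS} and \cite{Sa}.

\begin{lema}\label{l2}
If $0<x<1$, then $P(x)>0$, $Q(x)>0$, $P(1/x)<-1$ and $Q(1/x)<0$.
\end{lema}

\noindent{\bf Proof.} Let
$V(x,\theta)=\frac1n\sum_l|1-xe^{i\varphi_l}|^{-1}$. Differentiating term by
term, we find
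$$1+k(x,\theta)=\partial_x(xV),\qquad 1+k(1/x,\theta)=-x^2\,\partial_xV .$$
The coefficients of $(1-z)^{-1/2}=\sum c_pz^p$ are positive, and $c_0=1$.
Multiplying this series by its conjugate and averaging over $l$ gives
$$V(x,\theta)=\sum_{p\equiv q\ ({\rm mod}\ n)}c_pc_q\,x^{p+q}e^{i(p-q)\theta}.$$
Hence $V(x,0)=F+G$ and $V(x,\fpn)=F-G$, where $F$ and $G$ are the sums of the
$c_pc_qx^{p+q}$ with $(p-q)/n$ even and odd respectively. Both series are
non-constant with non-negative coefficients, and $F(0)=1$. The four
inequalities follow from
$$P(x)=(xF)'-1,\quad Q(x)=(xG)',\quad P(1/x)=-1-x^2F',\quad Q(1/x)=-x^2G'.
\qed$$

\medskip

\noindent{\bf Proof of Theorem \ref{t1}.} Put $\sigma=\mu_2+\mu_3$ and
$\tau=\mu_2-\mu_3$. In (\ref{eq}), keep the first equation and replace the
other two by their half sum and half difference. By (\ref{k1}), the system
becomes
\begin{equation}\label{sys}
\begin{pmatrix}
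\delta&P(1/\rho)&Q(1/\rho)\\
P(\rho)&D&0\\
Q(\rho)&0&-\eps
\end{pmatrix}
\begin{pmatrix}\mu_1\\ \sigma\\ \tau\end{pmatrix}
=\begin{pmatrix}\rho^3-M\\ 1-M\\ 0\end{pmatrix}.
\end{equation}
Its determinant is
\begin{equation}\label{det}
\boxed{\ \Delta(\rho)=Dv-\eps u-\eps\delta D,\ }
\end{equation}
where $u=-P(\rho)P(1/\rho)$ and $v=-Q(\rho)Q(1/\rho)$. By Lemma \ref{l2}, $u$
and $v$ are positive for every $\rho\ne1$.

\medskip

\noindent{\bf 1) The case $n\le236$.} Here $\delta<0$, $D<0$ and $\eps>0$, so
the three terms of (\ref{det}) are negative. Thus $\Delta(\rho)\ne0$. The total
mass $M$ determines $\mu_1,\sigma,\tau$, and with them all the masses. The
solution is not really perverse.

\medskip

\noindent{\bf 2) The case $n\ge237$.} Now $D>0$. When $\rho\to0$, formula
(\ref{k}) gives $k(\rho,\theta)\to0$ and $k(1/\rho,\theta)\to-1$, so $u$ and
$v$ tend to $0$. When $x\to1$ from either side, the term $l=0$ makes
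$|k(x,0)|$ tend to infinity, whereas $k(x,\fpn)$ stays bounded. So
$|P(x)|\to\infty$ and $Q(x)/P(x)\to1$. Consequently
$$\lim_{\rho\to0}\Delta=-\eps D\,\delta,\qquad
\lim_{\rho\to1}\frac{\Delta}{u}=D-\eps=\delta .$$
These limits are non-zero and of opposite signs. We can therefore fix
$\rho\in(0,1)$ with $\Delta(\rho)=0$.

System (\ref{sys}) has a solution in which the $n$-gon is massless, namely
$$\mu_1=\tau=0,\qquad \sigma=\sigma_0=\frac{1-\rho^3}{D-P(1/\rho)}>0,\qquad
M=1-D\sigma_0 .$$
By the first equation and Lemma \ref{l2}, its central mass is
$$M-\sigma_0=\rho^3-\bigl(1+P(1/\rho)\bigr)\sigma_0>0 .$$
The last two rows of the singular matrix in (\ref{sys}) show that its kernel is
spanned by $\bigl(1,-P(\rho)/D,\,Q(\rho)/\eps\bigr)$. Hence, for every $t$,
$$\mu_1=t,\qquad \sigma=\sigma_0-\frac{P(\rho)}{D}\,t,\qquad
\tau=\frac{Q(\rho)}{\eps}\,t,\qquad m_0=M-\mu_1-\sigma$$
is a solution with the same total mass $M$. At $t=0$ the masses $m_0,m_2,m_3$
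are positive, so all four masses are positive for small $t>0$. Two such values
of $t$ give two different admissible systems. \qed

\heading{STUDY OF THE CASE OF $2$ SHIFTED POLYGONS}

Starting from a massless polygon also removes the numerical step from
Proposition 5 of \cite{BCS}.

\begin{prop}\label{p1}
If $n\ge237$, a central mass and two regular $n$-gons shifted by $\pi/n$, with
suitable radii, form a really perverse relative equilibrium with positive
masses. If moreover $n\le472$, one of its admissible systems has $m_0=0$.
\end{prop}

\noindent{\bf Proof.} Take radii $\rho_1=x<1$ and $\rho_2=1$, and put
$a=k(x,\fpn)$, $b=k(1/x,\fpn)$. The equations (\ref{eq}) are
$$\delta\mu_1+b\mu_2=x^3-M,\qquad a\mu_1+\delta\mu_2=1-M .$$
The determinant $\delta^2-ab$ tends to $\delta^2>0$ as $x\to0$, and equals
$-4D\eps<0$ at $x=1$ by (\ref{k1}). Let $x$ be its largest zero in $(0,1)$. On
$[x,1]$ we have $ab\ge\delta^2>0$, and $a=b=D+\eps>0$ at the right end. So $a$
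and $b$ are positive at $x$. We claim that
\begin{equation}\label{claim}
\delta+1<x^3(a+1).
\end{equation}

With $\theta=\fpn$ and $r_l=|1-xe^{i\varphi_l}|$, let $S$ and $C$ be the means
over $l$ of $r_l^{-3}$ and of $r_l^{-3}\cos\varphi_l$. Then
$$a+1=S-xC,\qquad b+1=x^2(xS-C),$$
and $b>0$ implies $S-C>x^{-2}$. From $r_l^2\ge2x(1-\cos\varphi_l)$ and
H\"older's inequality,
$$2x(S-C)\le\frac1n\sum_l r_l^{-1}\le S^{1/3}.$$
Thus $S\ge8x^3(S-C)^3>8(S-C)$, that is, $C>\frac78S$. Since
$x(1-x^3)\le\frac34(1-x^5)$, we obtain
$$x^6(a+1)-(b+1)=x^2\bigl((1-x^5)C-x(1-x^3)S\bigr)>0 .$$
Finally $a+b\ge2\sqrt{ab}=2|\delta|$, so
$(\delta+1)^2\le(a+1)(b+1)<x^6(a+1)^2$. This proves (\ref{claim}), and in
particular $a>\delta$.

Substitution shows that the masses
$$\mu_1=\frac{1-x^3}{a-\delta}-\delta t,\qquad \mu_2=at,\qquad
m_0=\frac{x^3(a+1)-(\delta+1)}{a-\delta}-(a-\delta)t$$
solve the equations, and their sum does not depend on $t$. By (\ref{claim})
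they are positive for small $t>0$. If $n\le472$, then $\delta<0$, so $\mu_1$
and $\mu_2$ stay positive while $t$ increases to the value where $m_0=0$. \qed

\begin{rema}
For $n=237$ there are $475$ bodies. At the end of the segment of admissible
systems where $m_0=0$, only $474$ masses are non-zero; this is the number
announced in \cite{BCS}. The central mass is positive on the rest of the
segment.
\end{rema}

\end{document}
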